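# A short proof of existence for BSDEs with two optional barriers under the weak Mokobodzki condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klimsiak and Rzymowski proved that a Brownian BSDE reflected between two optional barriers of class (D) has a solution whenever some semimartingale lies between the barriers. We give a short proof that uses no earlier result on BSDEs, optimal stopping or Dynkin games. It consists of one minimisation over pairs of supermartingales, one energy inequality, and one increasing sequence of approximations. The proof also shows that the integrability and monotonicity assumptions are unnecessary.

## 1. The theorem

Let $(\mathcal F_t)_{t\le T}$ be the augmented filtration of a $d$-dimensional Brownian motion $B$. Stopping times take values in $[0,T]$, and inequalities between processes hold almost surely for all $t$.

The data are optional processes $L\le U$, an $\mathcal F_T$-measurable $\xi$ with $L_T\le\xi\le U_T$, and a generator $f(t,y,z)$ that is progressive for each $(y,z)\in\mathbb R\times\mathbb R^d$. Processes of finite variation need not be right-continuous. We write
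$$
\overline L_t=\limsup_{s\uparrow t}L_s,\quad \underline U_t=\liminf_{s\uparrow t}U_s,\quad \Delta^+R_t=R_{t+}-R_t,\quad R^*_t=R_t-\sum_{s<t}\Delta^+R_s .
$$

**Definition.** Let $\tau$ be a stopping time and $g$ a progressive process with $\int_0^\tau|g|\,dt<\infty$. A *solution on $[0,\tau]$ with terminal value $\zeta$ and driver $g$* is a progressive triple $(Y,Z,R)$ such that $\int_0^\tau|Z|^2dt<\infty$, $R$ has finite variation, $R_0=0$, and
$$
Y_t=\zeta+\int_t^\tau g_s\,ds+R_\tau-R_t-\int_t^\tau Z_s\,dB_s,\qquad L_t\le Y_t\le U_t\qquad(t\le\tau),\tag{1}
$$
$$
dR^*\le0\ \text{ on }\{t\in(0,\tau]:Y_{t-}>\overline L_t\},\qquad dR^*\ge0\ \text{ on }\{t\in(0,\tau]:Y_{t-}<\underline U_t\},\tag{2}
$$
$$
\Delta^+R_t\le0\ \text{ if }Y_t>L_t,\qquad \Delta^+R_t\ge0\ \text{ if }Y_t<U_t\qquad(t<\tau).\tag{3}
$$
A *solution of* RBSDE$(\xi,f,L,U)$ is a solution on $[0,T]$ with terminal value $\xi$ and driver $f(\cdot,Y,Z)$.

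Conditions (2) and (3) are exactly the minimality condition (1.2) of [KR], which says that four nonnegative terms vanish. For example, the first half of (2) says that $\int(Y_{t-}-\overline L_t)\,dR^{*,+}_t=0$.

The *weak Mokobodzki condition* asks for a semimartingale between the barriers:

**(WM)** $L\le X\le U$ for some $X=M+C-C'$, where $M$ is a local martingale and $C,C'\ge0$ are optional and nondecreasing.

Requiring only a progressive finite variation part, as in [KR], gives the same condition. Indeed, the jumps of such a process are exhausted by stopping times, so it and its two monotone parts are optional. Condition (WM) is necessary for existence, since one can take $X=Y$.

**Theorem 1.** *Assume (WM), and that $L$ and $U$ have almost surely bounded paths. Assume that $f$ is continuous in $(y,z)$ and*
$$
|f(t,y,z)|\le h_t+\lambda|z|\qquad\text{for }L_t\le y\le U_t,\tag{4}
$$
*where $\lambda\geq 0$ is a constant and $h\geq 0$ is a real-valued progressive process with $\int_0^Th\,dt<\infty$ almost surely. Then* RBSDE$(\xi,f,L,U)$ *has a solution.*

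This contains the main theorem of [KR].

**Corollary 2** ([KR, Theorem 1]). *Let $L,U$ be of class (D) and satisfy (WM). Assume:*

- *(A1) $E|\xi|+E\int_0^T|f(t,0,0)|\,dt<\infty$;*
- *(A2) $|f(t,y,z)-f(t,y,z')|\le\lambda|z-z'|$;*
- *(A3) $y\mapsto f(t,y,z)$ is continuous and nonincreasing;*
- *(A4) $\int_0^T|f(t,y,0)|\,dt<\infty$ almost surely, for each $y$.*

*Then* RBSDE$(\xi,f,L,U)$ *has a solution.*

### Previous results

Doubly reflected BSDEs were introduced by Cvitanić and Karatzas [CK]. For optional barriers separated by a semimartingale with integrability properties, existence was proved in [GIOQ] for Lipschitz generators and in [KRS] for monotone ones. Generators independent of $z$, on general filtrations, were treated in [KR0]. For càdlàg barriers, Essaky, Hassani and Ouknine [EHO] proved existence without integrability assumptions, even with quadratic growth in $z$. Their theorem does not cover optional barriers.

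The only proof of Corollary 2 that I know is the one in [KR]. It truncates the generator, relaxes the barriers using Snell envelopes, and solves the resulting two-parameter family of equations by the $L^1$ existence theorem of [KRS]. It then takes two successive monotone limits. These are identified using the $L^2$ existence theorem of [KRS] and a stability estimate, which is derived from a representation by extended nonlinear Dynkin games. The theorems of [KRS] rest in turn on coupled systems of nonlinear one-barrier equations and on the $L^p$ theory of BSDEs [BDH].

### What is new

The proof below uses none of those results. There are three simplifications.

1. For a given driver, the solution is read off from a pair of supermartingales minimising a linear functional. The minimiser is a countable infimum, and (2) and (3) follow from two explicit perturbations.
2. The $n$-th approximation is stopped early and given its terminal value on the lower barrier. A single increasing sequence then removes both the localisation and the regularisation of $f$. The barriers stay fixed.
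3. The limit is identified with the solution for a given driver. We therefore never pass to the limit in the reflection terms or in the minimality conditions.

Theorem 1 also drops (A1), class (D), monotonicity in $y$ and Lipschitz continuity in $z$. Section 6, which is not needed for existence, gives a direct proof of the uniqueness theorem of [KR]. The results of [KR] on games are neither used nor reproved.

Several ideas are borrowed. Seeking the solution as a difference of supermartingales goes back to Bismut [B]. The perturbation in step (c) of Lemma 3 adapts an argument of Maingueneau [Ma]. Approximating generators by inf-convolution is due to Lepeltier and San Martín [LS]. Localisation along stopping times that are eventually equal to $T$ is used in [KR]. The computation in Lemma 4 is the standard one for reflected equations, as in [GIOQ, KRS].

## 2. Classical tools and localisation

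Besides elementary martingale theory, we use four textbook facts.

**(T1) Début and section theorems** [DM, Chapter IV]. The début of a progressive set is a stopping time. An inequality between optional processes holds if it holds almost surely at each stopping time. For optional $S$ and $a>0$, we have $aP(\sup_t|S_t|>a)\le\sup_\sigma E|S_\sigma|$.

**(T2) Martingale representation** [P, Chapter IV]. Every local martingale has the form $M_0+\int Z\,dB$. In particular, it is continuous.

**(T3) The Doob–Meyer–Mertens decomposition** [DM, Appendix I, Theorem 20]. Let $\mathcal J$ be the set of nonnegative optional processes $J$ of class (D) such that $E[J_\rho\mid\mathcal F_\sigma]\le J_\sigma$ for all stopping times $\sigma\le\rho$. A nonnegative process belongs to $\mathcal J$ if and only if it equals $N-A$, with $N$ a martingale and $A\ge0$ optional and nondecreasing.

**(T4) Itô's formula** for càdlàg semimartingales, for the functions $x^2$ and $(x^+)^2$ [P, Theorems IV.70 and IV.71].

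**Proof of Corollary 2 from Theorem 1.** By (T1), processes of class (D) have bounded paths. By (A2) and (A3), $f$ is continuous in $(y,z)$, and
$$
|f(t,y,0)|\le|f(t,a,0)|+|f(t,b,0)|\qquad(a\le y\le b).
$$
Hence (4) holds with $h_t=|f(t,L_t,0)|+|f(t,U_t,0)|$. On the event that $|L|$ and $|U|$ are bounded by the integer $m$, we have $h_t\le2|f(t,-m,0)|+2|f(t,m,0)|$. This is integrable in $t$ by (A4). ∎

Section 9 of [KR] assumes only that $f(t,y,z)-\mu y$ is nonincreasing in $y$ for some constant $\mu$. The same deduction applies after adding $|\mu|(b-a)$ to the displayed bound.

**Localisation.** In Sections 3–5 we assume the hypotheses of Theorem 1. Put
$$
H_t=1+|L_t|+|U_t|+|M_t|+C_t+C'_t+\int_0^th_s\,ds,\qquad \Lambda_t=E\Big[\frac1{\sup_sH_s}\,\Big|\,\mathcal F_t\Big].
$$
The martingale $\Lambda$ is continuous and $\Lambda_T>0$, so $\min_t\Lambda_t>0$. Also $H_\sigma\Lambda_\sigma\le1$ at every stopping time, so $H\le1/\Lambda$. Define
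$$
\tau_n=\inf\{t:\Lambda_t\le\Lambda_0/n\}\wedge T .
$$
These stopping times increase, and almost surely $\tau_n=T$ for all large $n$. On the closed interval $[0,\tau_n]$, the process $H$ is bounded by the constant $n/\Lambda_0$.

In Sections 3 and 4, $\tau$ is one of the $\tau_n$ and $c$ is a constant with $H\le c$ on $[0,\tau]$. We write $\mathbb H^p_\tau$ for the space of progressive processes $S$ with $E\int_0^\tau|S|^p\,dt<\infty$.

## 3. A given driver

**Lemma 3.** *Let $g\in\mathbb H^1_\tau$, and let $\zeta$ be $\mathcal F_\tau$-measurable with $L_\tau\le\zeta\le U_\tau$. There is a solution on $[0,\tau]$ with terminal value $\zeta$, driver $g$, and $Z\in\mathbb H^2_\tau$.*

**Proof.** Put $G_t=\int_0^{t\wedge\tau}g\,ds$. For $S=L,U,X$, put
$$
\hat S=S\,1_{[0,\tau)}+\zeta\,1_{[\tau,T]}+G .
$$
Call a pair $(J,K)\in\mathcal J^2$ *admissible* if $\hat L\le J-K\le\hat U$, that is, if
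$$
J\ge K+\hat L,\qquad K\ge J-\hat U.\tag{5}
$$

**(a) Some admissible pair minimises $E\int_0^T(J+K)\,dt$.**

We have $\hat X=X_{\cdot\wedge\tau}+(\zeta-X_\tau)1_{[\tau,T]}+G$. Thus $\hat X=M_{\cdot\wedge\tau}+V-V'$, where $V,V'\ge0$ are optional and nondecreasing with integrable terminal values. Put $W_t=c+E[V_T+V'_T\mid\mathcal F_t]$. The processes $W+M_{\cdot\wedge\tau}-V'$ and $W-V$ belong to $\mathcal J$ and have difference $\hat X$. So an admissible pair exists.

By its definition, $\mathcal J$ is closed under countable infima. The inequalities (5) are preserved by componentwise infima. Hence the componentwise infimum of a minimising sequence is a minimiser.

**(b) The minimiser can be chosen to give (1) and (3).**

Write $J_+$ for the process $J_{t+}$, with $J_{T+}=J_T$. Given a minimiser $(J,K)$, put
$$
J^\circ=J_+\vee(K_++\hat L),\qquad K^\circ=K_+\vee(J_+-\hat U).
$$
By (T2) and (T3), $J_+\le J$ and $K_+\le K$. With (5), this gives $J_+\le J^\circ\le J$. So if $J=N-A$, then $J^\circ=N-A^\circ$ with $A\le A^\circ\le A_+$. Such an $A^\circ$ is nondecreasing and has the same right limits as $A$. Thus $J^\circ\in\mathcal J$ and $J^\circ_+=J_+$. The same holds for $K^\circ$.

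With $S=J_+-K_+$, we have
$$
J^\circ-K^\circ=S+(\hat L-S)^+-(S-\hat U)^+=(S\vee\hat L)\wedge\hat U.\tag{6}
$$
So $(J^\circ,K^\circ)$ is admissible. It lies below $(J,K)$, so it is again a minimiser. We rename it $(J,K)$.

Write $J=N-A$ and $K=N'-A'$ as in (T3). Define $Y$, $R$ and $Z$ by
$$
Y=J-K-G,\qquad R=(A-A_0)-(A'-A'_0),\qquad Z\,dB=d(N-N').
$$
Then (1) holds. For $t<\tau$, (6) says that $Y_t=(Y_{t+}\vee L_t)\wedge U_t$. Since $\Delta^+R_t=Y_t-Y_{t+}$, this gives (3).

**(c) Condition (2) holds.**

We show that $A$ cannot increase while the lower constraint is slack, because otherwise $J$ could be lowered. Fix rationals $q\in[0,T)$ and $\varepsilon\in(0,1)$, and put
$$
\rho=\inf\{t>q:J_t-K_t-\hat L_t<\varepsilon J_t\}\wedge T,
$$
$$
m_t=E[A_\rho\mid\mathcal F_t],\qquad \Pi_t=1_{\{t>q\}}(m_t-A_{t\wedge\rho}).
$$
The process $\Pi$ vanishes outside $(q,\rho)$. Since $A$ is nondecreasing and $A_\rho\le N_\rho$, we have $A\le m\le N$ on $[0,\rho]$. Hence $0\le\Pi\le J$. Moreover,
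$$
J_t-\varepsilon\Pi_t=\big[N_t-\varepsilon(m_t-m_{t\wedge q})\big]-\big[A_t-\varepsilon(A_{t\wedge\rho}-A_{t\wedge q})+\varepsilon(m_q-A_q)1_{\{t>q\}}\big].
$$
The first bracket is a martingale, and the second is nonnegative and nondecreasing. So $J-\varepsilon\Pi\in\mathcal J$.

On $(q,\rho)$ we have $J-\varepsilon\Pi\ge J-\varepsilon J\ge K+\hat L$. Lowering $J$ preserves the second inequality in (5). Thus $(J-\varepsilon\Pi,K)$ is admissible, and minimality forces
$$
0=E\int_0^T\Pi_t\,dt=E\int_q^\rho(A_\rho-A_t)\,dt .
$$
Therefore, almost surely, $A$ is constant on each of the countably many intervals $(q,\rho]$. On each of them $R$ is nonincreasing, so $dR^*\le0$ there.

These intervals cover $\{t\in(0,\tau]:Y_{t-}>\overline L_t\}$. Indeed, at such a time $\liminf_{s\uparrow t}(J_s-K_s-\hat L_s)>0$. The path of $J$ is bounded, so there are rationals $q<t$ and $\varepsilon$ with $J-K-\hat L\ge\varepsilon J$ on $(q,t)$. For these, $\rho\ge t$.

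This proves the first half of (2). The second follows from the symmetry $(J,K,\hat L,\hat U)\mapsto(K,J,-\hat U,-\hat L)$.

**(d) $Z\in\mathbb H^2_\tau$.**

Stop all processes at $\tau$. Then $Y_+$ is a càdlàg semimartingale bounded by $c$. Itô's formula for its square gives, for $t\le\tau$,
$$
\int_0^t|Z|^2ds\le c^2+2c\Big(\int_0^\tau|g|\,ds+A_\tau+A'_\tau\Big)-2\int_0^tYZ\,dB .
$$
The term in parentheses is integrable. Localise the stochastic integral, take expectations, and apply monotone convergence. ∎

## 4. An energy inequality

**Lemma 4.** *Let $(Y,Z,R)$ and $(Y',Z',R')$ be solutions on $[0,\tau]$ with drivers $g,g'\in\mathbb H^1_\tau$ and with $Z,Z'\in\mathbb H^2_\tau$. Put $D=Y-Y'$, and let $\chi$ be either $1$ or $1_{\{D>0\}}$. For every $\beta\ge0$ and every stopping time $\sigma\le\tau$,*
$$
E\Big[e^{\beta\sigma}\chi_\sigma D_\sigma^2+\int_\sigma^\tau e^{\beta t}\chi\big(\beta D^2+|Z-Z'|^2\big)dt\Big]
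\le E\Big[e^{\beta\tau}\chi_\tau D_\tau^2+2\int_\sigma^\tau e^{\beta t}\chi D\,(g-g')\,dt\Big].
$$

**Proof.** Stop all processes at $\tau$. If $D_{t-}>0$, then $\overline L_t\le Y'_{t-}<Y_{t-}\le\underline U_t$. If $D_t>0$, then $L_t\le Y'_t<Y_t\le U_t$. So (2) and (3) give
$$
dR^*\le0\le dR'^{\,*}\ \text{ on }\{D_->0\},\qquad \Delta^+R\le0\le\Delta^+R'\ \text{ on }\{D>0\}.\tag{7}
$$
The reverse inequalities hold on $\{D_-<0\}$ and $\{D<0\}$ respectively.

Let $\varphi(x)$ be $x^2$ or $(x^+)^2$, so that $\varphi(D)=\chi D^2$. The left and right jumps of $D$ are those of $R'-R$. Hence (7) and its reverse imply
$$
\varphi(D_{t-})\le\varphi(D_t)\le\varphi(D_{t+}),\qquad \varphi'(D_{t-})\,d(R'-R)^c_t\ge0,
$$
where the superscript $c$ denotes the continuous part. Itô's formula for the càdlàg semimartingale $D_+$ reads
$$
\begin{aligned}
e^{\beta\tau}\varphi(D_\tau)={}&e^{\beta\sigma}\varphi(D_{\sigma+})+\int_\sigma^\tau e^{\beta t}\chi\big(\beta D^2+|Z-Z'|^2-2D(g-g')\big)dt\\
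&+2\int_\sigma^\tau e^{\beta t}\chi D\,(Z-Z')\,dB\\
&+\int_\sigma^\tau e^{\beta t}\varphi'(D_{t-})\,d(R'-R)^c_t+\sum_{\sigma<t\le\tau}e^{\beta t}\big(\varphi(D_{t+})-\varphi(D_{t-})\big).
\end{aligned}
$$
The last line is nonnegative, and $\varphi(D_{\sigma+})\ge\varphi(D_\sigma)$. The stochastic integral has mean zero because $|D|\le2c$. Taking expectations finishes the proof. ∎

## 5. Proof of Theorem 1

Replacing $f(t,y,z)$ by $f(t,(y\vee L_t)\wedge U_t,z)$ does not change the solutions. We may therefore assume that (4) holds for all $y$. Write $w=(y,z)$, and for integers $n>\lambda$ put
$$
f_n(t,w)=\inf_{w'\in\mathbb Q^{1+d}}\big\{f(t,w')+n|w-w'|\big\}.
$$
Each $f_n$ is progressive and $n$-Lipschitz in $w$. By continuity and (4),
$$
-h-\lambda|z|\le f_n\le f_{n+1}\le f\le h+\lambda|z| .
$$
By (4), near-minimisers $w'$ tend to $w$ as $n\to\infty$, so $f_n(t,w)\uparrow f(t,w)$. By Dini's theorem the convergence is locally uniform in $w$. The Lipschitz bound gives
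$$
2a\big(f_n(t,w)-f_n(t,w')\big)\le2n^2a^2+\tfrac12|w-w'|^2\qquad(a\in\mathbb R).\tag{8}
$$

**Step 1: the approximations.** Fix $n>\lambda$ and put
$$
\beta=2n^2+1,\qquad \zeta_n=L_{\tau_n}1_{\{\tau_n<T\}}+\xi\,1_{\{\tau_n=T\}} .
$$
For an $\mathbb R^{1+d}$-valued $w\in\mathbb H^2_{\tau_n}$, let $\Phi(w)=(Y,Z)$ be given by Lemma 3 on $[0,\tau_n]$, with terminal value $\zeta_n$ and driver $f_n(\cdot,w)$. Lemma 4, with $\chi=1$ and $\sigma=0$, and (8) give
$$
E\int_0^{\tau_n}e^{\beta t}|\Phi(w)-\Phi(w')|^2dt\le\tfrac12E\int_0^{\tau_n}e^{\beta t}|w-w'|^2dt .
$$
So $\Phi$ is well defined and is a contraction. Its fixed point yields a solution $(Y^n,Z^n,R^n)$ on $[0,\tau_n]$ with terminal value $\zeta_n$, driver $g^n=f_n(\cdot,Y^n,Z^n)$, and $Z^n\in\mathbb H^2_{\tau_n}$.

**Step 2: they increase.** The restriction of a solution to a smaller interval is again a solution. So Lemma 4 applies on $[0,\tau_n]$ to $D=Y^n-Y^{n+1}$, with $\chi=1_{\{D>0\}}$ and $\beta=2n^2+1$.

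The choice of $\zeta_n$ gives $D_{\tau_n}\le0$. Since $f_n\le f_{n+1}$, (8) gives
$$
2\chi D\,(g^n-g^{n+1})\le\chi\big(\beta D^2+|Z^n-Z^{n+1}|^2\big).
$$
Hence $E(D_\sigma^+)^2=0$ for every $\sigma\le\tau_n$. By (T1), $Y^n\le Y^{n+1}$ on $[0,\tau_n]$.

Since $\tau_n=T$ eventually, $Y_t=\lim_nY^n_{t\wedge\tau_n}$ exists for all $t\in[0,T]$. The process $Y$ is optional, $L\le Y\le U$, and $Y_T=\xi$.

**Step 3: the drivers converge.** Fix an integer $k>\lambda$. Put $\tau=\tau_k$, let $c$ bound $H$ on $[0,\tau]$, and let $\|\cdot\|$ be the norm of $\mathbb H^2_\tau$. For $n,m\ge k$, put $D=Y^n-Y^m$. Since $|g^n|\le h+\lambda|Z^n|$, Lemma 4 with $\chi=1$, $\beta=0$ and $\sigma=0$ gives
$$
\|Z^n-Z^m\|^2\le ED_\tau^2+4E\int_0^\tau|D|\,h\,dt+2\lambda\|D\|\big(\|Z^n\|+\|Z^m\|\big).\tag{9}
$$
Here $|D|\le2c$ and $\int_0^\tau h\,dt\le c$. Taking $m=k$ bounds $\|Z^n-Z^k\|^2$ by a constant times $1+\|Z^n\|$. Hence $\sup_n\|Z^n\|<\infty$. By dominated convergence, the right side of (9) then tends to $0$ as $n,m\to\infty$.

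So $Z^n$ converges in each $\mathbb H^2_{\tau_k}$. The limits are consistent, and define a progressive $Z$ with $\int_0^T|Z|^2dt<\infty$ almost surely.

Put $g=f(\cdot,Y,Z)$. Since $f_n\to f$ locally uniformly, $g^n\to g$ in $dt\otimes dP$-measure on $[0,\tau]$. The bound $|g^n|\le h+\lambda|Z^n|$ makes $(g^n)$ uniformly integrable there. Hence $g^n\to g$ in $\mathbb H^1_\tau$.

**Step 4: the limit is a solution.** Let $(\tilde Y,\tilde Z,\tilde R)$ be given by Lemma 3 on $[0,\tau]$, with terminal value $Y_\tau$ and driver $g$. For each $\sigma\le\tau$, Lemma 4 gives
$$
E|Y^n_\sigma-\tilde Y_\sigma|^2+E\int_\sigma^\tau|Z^n-\tilde Z|^2dt\le E|Y^n_\tau-Y_\tau|^2+4c\,E\int_0^\tau|g^n-g|\,dt\longrightarrow0 .
$$
So on $[0,\tau]$ we have $Y=\tilde Y$, by (T1), and $Z=\tilde Z$ almost everywhere. Therefore the process
$$
R_t=Y_0-Y_t-\int_0^tf(s,Y_s,Z_s)\,ds+\int_0^tZ_s\,dB_s
$$
equals $\tilde R$ on $[0,\tau]$.

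Thus $(Y,Z,R)$ is a solution with driver $f(\cdot,Y,Z)$ on every $[0,\tau_k]$. The conditions in the definition are pathwise, $\tau_k=T$ for large $k$, and $Y_T=\xi$. Hence $(Y,Z,R)$ solves RBSDE$(\xi,f,L,U)$. ∎

This completes the proof of Theorem 1 and Corollary 2.

## 6. Complement: uniqueness without games

In [KR], uniqueness is deduced from the game representation, because $Z$ can lack the moments needed for the usual argument of [BDH]. We show that these moments do exist on intervals where two solutions stay apart, which is enough. This section also uses the Burkholder–Davis–Gundy inequality and Girsanov's theorem.

**Proposition 5** ([KR, Theorem 2]). *In addition to the hypotheses of Corollary 2, assume*
$$
|f(t,y,z)-f(t,y,0)|\le\gamma(a_t+|y|+|z|)^\kappa,\tag{Z}
$$
*where $\gamma\ge0$, $\kappa\in[0,1)$ and $0\le a\in\mathbb H^1_T$. Then the solution is unique.*

**Proof.** Take two solutions $(Y,Z,R)$ and $(Y',Z',R')$. Put $D=Y-Y'$, $W=|Z|+|Z'|$, and
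$$
\Gamma=\sup_t(|Y_t|+|Y'_t|)+\int_0^T\big(|f(t,0,0)|+a_t\big)dt .
$$
Fix $r\in(\kappa,1)$. By (T1) and the assumptions, $E\Gamma^r<\infty$.

Fix a stopping time $\sigma$ and $\varepsilon>0$, and let $\rho=\inf\{t\ge\sigma:D_t\le\varepsilon\}$. Then $\rho\le T$, since $D_T=0$. Property (7) holds for any two solutions. It shows that $R$ is nonincreasing and $R'$ is nondecreasing on $[\sigma,\rho]$. It also gives $D_\rho\le\varepsilon$: otherwise $D_{\rho+}\ge D_\rho>\varepsilon$, contrary to the definition of $\rho$. Put
$$
\rho_j=\rho\wedge\inf\Big\{t\ge\sigma:\int_\sigma^tW^2ds\ge j\Big\},\qquad Q_j=\int_\sigma^{\rho_j}W^2dt,\qquad Q=\int_\sigma^\rho W^2dt .
$$

*A moment bound for $Q$.* On $[\sigma,\rho]$, each of $S=Y,\,-Y',\,D$ has the form $dS=-b\,dt+\Theta\,dB+dA$ with $A$ nondecreasing, where $\Theta=Z,\,-Z',\,Z-Z'$ respectively. By (A2) and (A3), $b\le|f(t,0,0)|+\lambda W$ wherever $S>0$. Itô's formula for $(S^+)^2$, applied as in Lemma 4, gives
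$$
\int_\sigma^{\rho_j}1_{\{S>0\}}|\Theta|^2dt\le3\Gamma^2+2\lambda\Gamma\sqrt{TQ_j}-2\int_\sigma^{\rho_j}S^+\Theta\,dB .
$$
On $[\sigma,\rho)$ we have $D>0$, and hence $Y>0$ or $-Y'>0$. So the three integrands on the left sum to at least $W^2/5$. Add the three inequalities, raise to the power $r/2$, and apply the Burkholder–Davis–Gundy inequality. This gives
$$
EQ_j^{r/2}\le c_1E\big[\Gamma^r+\Gamma^{r/2}Q_j^{r/4}\big],
$$
with $c_1$ independent of $j$. Since $Q_j\le j$, Young's inequality and monotone convergence give $EQ^{r/2}<\infty$.

*Conclusion.* Now take $S=D$. On $[\sigma,\rho)$,
$$
b\le f(t,Y',Z)-f(t,Y',Z')\le\min\big\{2\gamma(a+\Gamma+W)^\kappa,\ \lambda|Z-Z'|\big\}.\tag{10}
$$
By Jensen's inequality, $\eta=2\gamma\int_\sigma^\rho(a+\Gamma+W)^\kappa dt$ is at most a constant times $(\Gamma+Q^{1/2})^\kappa$. So $\eta\in L^p$ for some $p>1$.

For a stopping time $\theta\in[\sigma,\rho]$, (10) gives $D_{\theta\wedge\rho_j}\le E[D_{\rho_j}+\eta\mid\mathcal F_\theta]$. Since $D$ is of class (D) and $\rho_j=\rho$ eventually, it follows that $D_\theta\le\varepsilon+E[\eta\mid\mathcal F_\theta]$. By (T1) and Doob's inequality, $\sup_{[\sigma,\rho]}D^+\in L^p$.

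Choose a progressive $v$ with $|v|\le\lambda$ and $v\cdot(Z-Z')=\lambda|Z-Z'|$. Let $\tilde P$ be the equivalent measure under which $B-\int v\,dt$ is a Brownian motion. Its density has moments of all orders, so $\sup_{[\sigma,\rho]}D^+$ is $\tilde P$-integrable. The second bound in (10) and dominated convergence give
$$
D_\sigma\le\tilde E[D^+_{\rho_j}\mid\mathcal F_\sigma]\longrightarrow\tilde E[D^+_\rho\mid\mathcal F_\sigma]\le\varepsilon .
$$
Since $\sigma$ and $\varepsilon$ are arbitrary, $Y\le Y'$, and by symmetry $Y=Y'$. Then $\int(Z-Z')\,dB$ has finite variation, so $Z=Z'$ almost everywhere and $R=R'$. ∎
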